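\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bigoh}{\mathrm{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Separating the Edges of a Graph by Barely More Than $n$ Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Botler, Dross, Naia, and Skokan showed that $19n$ paths suffice to
strongly separate the edges of an $n$-vertex graph, and the coefficient has
since been lowered to $7.75$. We prove that $(1+\eps)n+19k$ paths suffice for
every graph. Here $k$ is the order of the largest subgraph of minimum degree at
least three in which every edge lies on a short cycle and every vertex has
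bounded degree in the whole graph. The coefficient of $n$ is optimal, and the
term in $k$ cannot be omitted. In particular, $(1+\eps)n$ paths suffice whenever
every short cycle contains a vertex of large degree, with no condition on the
minimum degree or the connectivity.
\end{abstract}

A family of paths in a graph $G$ is a \defi{strongly-separating path system} if,
for every ordered pair $(e,f)$ of distinct edges, one of the paths uses $e$ and
avoids $f$. A clique on $n\ge3$ vertices requires $n$ paths~\cite{FMS}. What can
force a graph on $n$ vertices to require substantially more?

The study of such systems goes back to a question of Katona.
Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter, and Narayanan~\cite{FKKLN}
(for a weaker notion of separation) and Balogh, Csaba, Martin, and
Pluh\'ar~\cite{BCMP} conjectured that $\bigoh(n)$ paths always suffice.
Following an almost linear bound of Letzter~\cite{Letzter}, the conjecture was
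proved by Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS}, who used $19n$
paths. Liu, Xu, and Yang~\cite{LXY} reduced this to $10n$, and Cranston, Noyman,
and Yu~\cite{CNY} to $7.75n$. The following question from~\cite{BBDNS} is open.

\begin{problem}\label{prob:2n}
Can the edges of each $n$-vertex graph be strongly separated by $2n$ paths?
\end{problem}

The coefficient $1+o(1)$ has been put forward as a possibility~\cite{FKKLN,FMS}.
It holds for cliques~\cite{FMS,KS}, for dense regular graphs that are robustly
connected~\cite{FMS}, and for $2$-degenerate graphs~\cite{FHKMP}. It does not
hold for all graphs, since disjoint copies of $K_4$ require $5n/4$
paths~\cite{LXY}.\footnote{A lower bound close to $2n$ for unbalanced complete
bipartite graphs is quoted in~\cite{BBDNS} from~\cite{BCMP}. That bound is not
correct: these graphs need fewer than $n$ paths~\cite{FHKMP}.}
We show that any substantial excess over $n$ is caused by subgraphs that, like
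these copies of $K_4$, combine bounded degrees with many short cycles.

The \defi{$D$-kernel} of $G$ is the union of all subgraphs $H$ of $G$ such that
\begin{itemize}
\item each vertex of $H$ has degree at least $3$ in $H$ and at most $D$ in $G$, and
\item each edge of $H$ lies on a cycle of $H$ of length at most $D$.
\end{itemize}
The kernel has these two properties itself, and it grows with $D$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an integer $D$ such that every graph on $n$ vertices
whose $D$-kernel has $k$ vertices admits a strongly-separating path system of
size at most $(1+\eps)n+19k$.
\end{theorem}

Disjoint copies of $K_{D+2}$ have an empty kernel and require $n$ paths, so the
coefficient of $n$ is optimal. Disjoint copies of $K_4$ show that the term in
$k$ is needed, and that the number $3$ in the definition of the kernel cannot be
raised. The factor $19$ comes from applying~\cite{BBDNS} to the kernel, and may be
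replaced by any bound valid for all graphs, such as~$7.75$.

\begin{corollary}\label{cor}
Let $\eps$ and $D$ be as in Theorem~\ref{thm:main}. An $n$-vertex graph admits a
strongly-separating path system of size at most $(1+\eps)n$ if
\begin{enumerate}
\item[(a)] each cycle of length at most $D$ has a vertex of degree greater than $D$, or
\item[(b)] the vertices of degree at most $D$ induce a $2$-degenerate graph.
\end{enumerate}
Moreover, for every $p=p(n)$, the random graph $G(n,p)$ admits one of size at most
$(1+o(1))n$ with high probability.
\end{corollary}

Indeed, the kernel is empty in cases (a) and (b). Case (a) includes all graphs of
girth greater than $D$ and all graphs of minimum degree greater than $D$. With
high probability, $G(n,p)$ has $o(n)$ cycles of length at most $D$ if
$pn\le\log n$, and $o(n)$ vertices of degree at most $D$ otherwise. Taking
$\eps=1/20$, we also obtain a positive answer to Problem~\ref{prob:2n} for every
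graph with at most $n/20$ vertices in its kernel. We do not settle
Problem~\ref{prob:2n} in general.

Our proof does not use P\'osa rotations. Edges at vertices of small degree are
inserted one at a time, by letting short paths exchange their ends. This starts
from the induction of Fernandes, Hoppen, Kontogeorgiou, Mota, and
Peng~\cite{FHKMP} for $2$-degenerate graphs. For the other edges, we use long
paths while they are available, and then split what remains into dense pieces
along a depth-first search forest. The dense pieces are treated by adapting the
hypergraph matching method of Fernandes, Mota, and Sanhueza-Matamala~\cite{FMS}.

\subsection*{Proof of Theorem~\ref{thm:main}}

A family of paths \defi{isolates} an edge $e$ if some member contains $e$, and no
other edge belongs to all members that contain $e$. A family that isolates every
edge is strongly separating. Adding paths never spoils isolation, so we may
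treat different sets of edges independently, using arbitrary edges of the graph
as connections. We allow repeated paths and \defi{trivial} (one-vertex) paths; a
trivial path has two ends at its vertex. Constants in $\bigoh(\cdot)$ are
absolute, and a parameter is \defi{large} if it exceeds a suitable absolute
constant. We use the main result of~\cite{BBDNS} in the following form.

\begin{theorem}[\cite{BBDNS}]\label{thm:19}
The edges of a graph on $m$ vertices can be isolated by at most $19m$ paths.
\end{theorem}

\medskip
\noindent\textbf{Vertices of small degree.}
This is the only part of the proof in which the kernel appears.

\begin{lemma}\label{lem:low}
For every $\eps>0$ and every positive integer $t$ there is an integer $T>t$ with
the following property. Let $G$ be an $n$-vertex graph, let $Y$ be its set of
vertices of degree less than $t$, and let $Y'$ be its set of vertices with degree
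in $[t,T)$. Then the edges that meet $Y$ and lie outside the $T$-kernel can be
isolated by at most $|Y|+|Y'|+\eps n$ paths.
\end{lemma}

\begin{proof}
Choose integers $L,\Lambda,d,T$ in this order, each sufficiently large in terms of
$\eps$, $t$ and the earlier ones. Let $U=V(G)\setminus(Y\cup Y')$. At most $tn$
edges meet $Y$. We \defi{process} these edges, apart from some in the kernel,
while growing a family of paths such that
\begin{equation}\label{eq:two}
\text{each processed edge lies in exactly two members, which share no other edge.}
\end{equation}
Clearly \eqref{eq:two} isolates the processed edges. We also use at most $2tn$
further edges, each in a single member, so the members have total length at most
$4tn$.

Some ends of members are \defi{active}, and only these are extended. If, after
some step, a member with an active end has at least $L$ edges, we \defi{retire}
it: each of its active ends is replaced by an end of a new trivial path at the
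same vertex. Retirements create at most $8tn/L$ paths in all. They ensure that
each step starts with all active members having fewer than $L$ edges.

\emph{Stage 1: edges inside $Y\cup Y'$.}
Let $H$ be the graph on $Y\cup Y'$ formed by the edges that meet $Y$. For as long
as possible, delete from $H$ a vertex of degree at most $2$, or an edge that lies
on no cycle of length at most $T$ in the current graph. The graph $H_0$ that
remains is contained in the $T$-kernel. Start with a trivial path at each vertex
of $H_0$, and undo the deletions in reverse order, keeping two active ends at
each vertex present.

Suppose that we restore a vertex $v$ with two neighbors $u$ and $u'$. Choose
distinct members $s$ and $s'$ with active ends at $u$ and $u'$, respectively. This
is possible because a member with two ends at $u'$ is trivial. Extend both to
$v$, and add the path $uvu'$ with both ends active. If $v$ has a single neighbor
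$u$, extend one member from $u$ to $v$ and add the path $uv$. If $v$ has no
neighbor, add a trivial path at $v$.

Suppose that we restore an edge $uv$. Take members $s$ and $s'$ with active ends
at $u$ and $v$. They are vertex-disjoint, as otherwise $uv$ would lie on a cycle of
length at most $2L\le T$. Extend $s$ to $v$ and $s'$ to $u$.

These steps preserve \eqref{eq:two}. Apart from retirements, this stage creates
exactly $|Y|+|Y'|$ paths. Each vertex of $H$ now has two active ends and each member
has at most two. By Hall's theorem, we can choose distinct members $s(y)$ for
$y\in Y$ such that $s(y)$ has an active end at $y$. We deactivate all other ends.

The edges between $U$ and $Y$ are processed with the help of one more active member
$c$, the \defi{carrier}. Let $xy$ be an unprocessed edge with $x\in U$ and $y\in Y$.
Suppose that $c$ ends at $x$ and avoids $y$, that $s(y)$ avoids $x$, and that $c$ and
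$s(y)$ are edge-disjoint. An \defi{exchange} at $xy$ extends $c$ to $y$ and $s(y)$ to
$x$, and swaps their roles: the former becomes $s(y)$ and the latter becomes the
carrier. This processes $xy$ and preserves \eqref{eq:two}. As long as $s(y)$ avoids
$x$, we can always make an exchange at $xy$ after a \defi{restart}, which abandons
the carrier and replaces it by a new trivial path at~$x$.

\emph{Stage 2: heavy vertices.}
Call $x\in U$ \defi{heavy} if it has at least $\Lambda$ neighbors in $Y$, and
\defi{light} otherwise. We treat the heavy vertices one after another. When we reach
$x$, no member contains it, so $s(y)$ avoids $x$ until $xy$ is processed. A carrier
contains at most $L$ vertices and shares edges with fewer than $L$ other members. So
a carrier at $x$ allows an exchange whenever at least $2L$ edges from $x$ to $Y$ are
unprocessed. Hence we need at most $2L$ restarts at $x$, and at most $2Ltn/\Lambda$
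in this stage.

\emph{Stage 3: light vertices.}
Orient $G-Y$ so that the in-degree and out-degree of each vertex differ by at most
one. Each light vertex has out-degree at least $(T-\Lambda-1)/2\ge\Lambda d$. To
each unprocessed edge $e=xy$ with $x$ light and $y\in Y$, assign a set $J(e)$ of $d$
out-neighbors of $x$, using disjoint sets for different edges at $x$. We maintain
that
\begin{equation}\label{eq:avoid}
\text{$s(y)$ avoids $x$ for each such edge $xy$ that is still unprocessed.}
\end{equation}
This holds initially, since no member contains a light vertex.

Suppose that the last exchange of this stage was at $e=xy$, so that the carrier $c$
ends at $x$. Call $w\in J(e)$ \defi{available} if it is not on $c$ and the edge $xw$
has not been used. At least $d-L-1\ge d/2$ vertices are available. We look for an
available $w$ and an unprocessed edge $e'=x'y'$ with $w\in J(e')$ such that
\begin{itemize}
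\item $y'$ is not on $c$, and is not adjacent to any light vertex of $V(c)\cup\{w\}$, and
\item $s(y')$ is edge-disjoint from $c$.
\end{itemize}
If these exist, then $x'$ is not on $c$. We extend $c$ along $xwx'$ and make an
exchange at $e'$. The edges $xw$ and $x'w$ were not used before, so \eqref{eq:two} is
preserved, and the first condition preserves \eqref{eq:avoid}. If there is no such
pair, we say that $e$ is \defi{stuck}, and restart at any unprocessed edge.

For given $c$ and $w$, the two conditions exclude at most
$(2L+(L+1)\Lambda)t\le B$ edges $e'$, where $B=4L\Lambda t$. Thus, when $e$ is stuck,
each available $w$ belongs to $J(e')$ for at most $B$ unprocessed edges $e'$. Every
later stuck edge is unprocessed at that moment, so a vertex $w$ is available for at
most $B+1$ stuck edges. There are therefore at most $2(B+1)n/d$ stuck edges. If this
stage is needed at all then $n\ge d$, so it uses at most $(2B+3)n/d$ restarts.

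Altogether we created at most
$|Y|+|Y'|+\bigl(8t/L+2Lt/\Lambda+(2B+3)/d\bigr)n\le|Y|+|Y'|+\eps n$ paths.
\end{proof}

\medskip
\noindent\textbf{Sparse sets of edges.}
It remains to treat edges whose ends both have large degree. Our first tool shows
that a set of such edges is cheap to isolate if its own degrees are much smaller.
It uses two covers whose paths pairwise share at most one edge, an idea that
appears in~\cite{BBDNS}.

A \defi{unit} is a single edge or a star with four edges, and its \defi{ports} are
its vertices of degree one. A \defi{junction} of $G$ is a pair $(w,S)$ with
$w\in V(G)$ and $S\subseteq N(w)$.

\begin{lemma}\label{lem:sparse}
Let $d$ be large and $1\le\Delta\le d$. Let $G$ have at most $n$ vertices, and let
$F\subseteq E(G)$ be partitioned into units. Suppose that we are given at most $n$
junctions such that
\begin{enumerate}
\item[(i)] each port lies in $S$ for junctions $(w,S)$ with at least $d$ different
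vertices $w$, and
\item[(ii)] for each junction $(w,S)$ and each vertex $x$, at most $\Delta$ units both
contain $x$ and have a port in $S$.
\end{enumerate}
Then $F$ can be isolated by $\bigoh\bigl(n\sqrt{\Delta/d}\,\log d\bigr)$ paths. In
particular, this holds if $F$ has maximum degree at most $\Delta$ and all ports have
degree at least $d$ in $G$.
\end{lemma}

\begin{proof}
For the last sentence, use the junctions $(w,N(w))$. In general, each vertex is a
port of at most $\Delta$ units. For each port, fix $\lceil d\rceil$ junctions as in
(i) with distinct vertices $w$, and call them its \defi{own} junctions. Split $V(G)$
into seven classes at random. By Chernoff's bound, with probability at least $1-1/d$
a given port has, for each class, at least $d/14$ own junctions with $w$ in that
class. Fix a partition for which at most $n/d$ ports fail. We isolate the at most
$4n\Delta/d$ edges of their units by one-edge paths. Every other unit avoids some two
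classes. Since there are only $21$ pairs of classes, we may assume that all units
avoid the same two classes $A$ and $B$.

Split each star into two paths with two edges. These paths and the single edges are
the \defi{links}, and there are at most $2n\Delta$ of them. Suppose that some pairs of
links are declared to \defi{conflict}, including all pairs with a common vertex (so a
link conflicts with itself). Suppose also that, for each junction $(w,S)$, each link
conflicts with at most $\Delta'$ links having an end in $S$, where $\Delta'\ge\Delta$.
We claim that, for every positive integer $K\le d/28$, the links can be distributed
among
\begin{equation}\label{eq:cover}
\bigoh\bigl(n\Delta/K+(n\Delta'/d)\log d\bigr)
\end{equation}
paths, each formed by at most $K$ pairwise non-conflicting links joined through
single vertices of $A$.

To see this, consider only junctions with $w\in A$. Suppose that $m$ links remain,
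and let $j\le K$ be a positive integer with $28nj\Delta'/d<m$. Repeatedly discard a
junction that is an own junction of an end of fewer than $j\Delta'$ surviving links,
or a link with an end that has fewer than $d/28$ surviving own junctions. Each
discarded link has lost more than $d/28$ junctions, and each discarded junction is
lost by fewer than $j\Delta'$ links. So at most $28nj\Delta'/d$ links are discarded,
and some survive. We can now build a path with $j$ links greedily. At the current end,
choose a surviving own junction whose vertex is unused, and then a surviving link at
this junction that conflicts with none of the earlier ones. Hence some path takes at
least $\min\{K,\max\{1,md/(56n\Delta')\}\}$ of the remaining links. Repeating this
produces at most
$\sum_{m\le2n\Delta}\bigl(1/K+\min\{1,56n\Delta'/(md)\}\bigr)$ paths, which
gives~\eqref{eq:cover}.

For the first cover, pair the edges of each star as $12$ and $34$, let links conflict
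only if they share a vertex, and take $\Delta'=6\Delta$ and
$K=K_1=\lfloor\sqrt{\Delta d}/28\rfloor$. For the second cover, use $B$ instead of $A$
and pair the edges as $13$ and $24$. Now let two links also conflict if they contain
edges lying on the same path of the first cover. We may take $\Delta'=6\Delta+4K_1$
and $K=\lfloor d/28\rfloor$. By \eqref{eq:cover}, both covers have the required size.

Let $P_1$ and $P_2$ be the paths through $e\in F$ in the two covers. Every edge of
$P_1$ outside its links meets $A$ and avoids $B$, and the reverse holds for $P_2$. So
any other common edge $f$ belongs to a link of each path. By the additional conflicts,
$e$ and $f$ form one link of $P_2$, and so they share a vertex. Then they also form one
link of $P_1$, which is impossible as the two pairings differ.
\end{proof}

The next lemma shows that very unbalanced bipartite graphs cost about one path per
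vertex of the larger side.

\begin{lemma}\label{lem:hubs}
Let $\Delta\ge1$ and $\Lambda\ge20\Delta$. Consider a bipartite graph with parts $X$
and $Y$, in which the degrees in $X$ are at least $\Lambda$ and those in $Y$ are at
most $\Delta$. Its edges can be isolated by at most $(1+16\Delta/\Lambda)|Y|$ paths.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\Lambda/8\rceil$. We keep distinct paths $s(y)$ ending at the vertices
$y\in Y$, initially trivial, and process the stars at the vertices of $X$ in turn while
maintaining~\eqref{eq:two}. Before each turn, every $s(y)$ with at least $\ell$ edges
is set aside and replaced by a trivial path. This happens at most
$2\Delta|Y|/\ell\le16\Delta|Y|/\Lambda$ times.

Let $x\in X$ be the next vertex; no path contains it yet. Call distinct
$y,z\in N(x)$ \defi{compatible} if $s(y)$ avoids $z$, $s(z)$ avoids $y$, and these two
paths are edge-disjoint. For a given $y$, the three conditions exclude at most
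$\ell-1$, $2\Delta$ and $\ell-1$ vertices $z$, respectively. Since
$2\ell+2\Delta-1\le\Lambda/2$, Dirac's theorem gives a cyclic order $y_1,\dots,y_m$ of
$N(x)$ in which consecutive vertices are compatible. Extend each $s(y_i)$ along
$y_ixy_{i+1}$, and let the result be the new $s(y_{i+1})$. As $m\ge3$, this
preserves~\eqref{eq:two}.
\end{proof}

\medskip
\noindent\textbf{Dense graphs.}
We need the following special case of a theorem of Ehard, Glock, and Joos. It is
their theorem on weight functions with $r=6$, $\delta=1/3$ and weights in $\{0,1\}$.

\begin{theorem}[\cite{EGJ}]\label{thm:egj}
Let $\Delta$ be large, and let $\mathcal H$ be a $6$-uniform hypergraph with at most
$\Delta^{10}$ edges, maximum degree at most $\Delta$, and maximum codegree at most
$\Delta^{2/3}$. Given at most $\Delta^{10}$ sets $Z\subseteq E(\mathcal H)$, each of
size at least $\Delta^{4/3}$, there is a matching in $\mathcal H$ that contains at
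least $(1-\Delta^{-1/5400})|Z|/\Delta$ edges from each of them.
\end{theorem}

Fix $\alpha=10^{-6}$. The hypergraph in the next proof is a version of the one
in~\cite{FMS}, with random layers and weights that allow for irregular graphs. The
first step is a weak form of the robustness of connectivity under
sampling~\cite{CGK}.

\begin{lemma}\label{lem:connected}
If $w$ is large, then the edges of every $\lceil w^{1-\alpha}\rceil$-connected graph
$G$ on $w$ vertices can be isolated by at most $w+w^{1-\alpha}$ paths.
\end{lemma}

\begin{proof}
Set
\[
k=\lceil w^{1-\alpha}\rceil,\quad q=\lceil w^{4\alpha}\rceil,\quad \rho=1/q,\quad
\kappa=\rho^7k/200,\quad m=\lceil w^{60\alpha}\rceil .
\]

\emph{Step 1: connections.}
Let $R$ contain each vertex with probability $\rho$, and let $\Gamma$ contain each edge
with probability $\rho^2$, all independently. We show that, with probability
$1-o(1/w)$,
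\begin{equation}\label{eq:connect}
\parbox{0.84\textwidth}{for every set $U$ of at most $\kappa/2$ vertices, any two
vertices of $G$ are joined by a path in $\Gamma$ with at most $2w/\kappa$ internal
vertices, all in $R\setminus U$.}
\end{equation}
We may assume that $(R,\Gamma)$ contains two independent rounds of sampling, with
probabilities $\rho/2$ and $\rho^2/2$. Let $k_1=\lfloor\rho^3k/8\rfloor$. By Chernoff's
bound, we may assume that every vertex is joined by first-round edges to at least $k_1$
first-round vertices. Call a set $Z$ \defi{dominating} if $|Z|\le\sqrt w$ and every
vertex has a first-round edge to $Z$.

Split a dominating set into nonempty parts $Z_1,Z_2$, and let $A_i$ be the set of
vertices with a first-round edge to $Z_i$. Then $|A_i|\ge k_1$ and
$A_1\cup A_2=V(G)$. By Menger's theorem, there are $k_1$ disjoint $A_1$--$A_2$ paths,
each with at most one edge. Each is sampled entirely in the second round with
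probability at least $\rho^4/8$. So more than $\kappa$ of them are sampled, except with
probability $e^{-\Omega(\kappa)}$. There are at most $(2w+1)^{\sqrt w}$ choices of
$(Z_1,Z_2)$, so we may assume that this holds for all of them.

Now let $|U|\le\kappa$. Every vertex has at least $k_1/2$ first-round neighbors in
$R\setminus U$, so a random choice gives a dominating set $Z\subseteq R\setminus U$. By
the previous paragraph, $Z$ lies in one component of $\Gamma[R\setminus U]$. Thus any
two vertices are joined by a path in $\Gamma$ with interior in $R\setminus U$. By
Menger's theorem, two vertices that are not adjacent in $\Gamma$ are joined by more
than $\kappa$ internally disjoint paths in $\Gamma$ with interior in $R$. This
implies~\eqref{eq:connect}.

\emph{Step 2: the hypergraph.}
Choose disjoint random sets of edges $\Gamma_1,\dots,\Gamma_q$, putting each edge in
$\Gamma_i$ with probability $\rho^2$ for each $i$. With high probability their union has
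maximum degree at most $2\rho w$. Let $G'$ be the graph of the other edges, so that
$\delta(G')\ge k/2$. Let $N$ be the least multiple of $q$ with $N\ge(1+4\rho)w$. Take $N$
\defi{labels}, and divide them equally into $q$ colors. Put $p_v=d_{G'}(v)/N$ and
$p=w^{-\alpha}/4$, so that $p\le p_v\le1-\rho$.

Independently for each label $s$ and vertex $v$, choose a \defi{state}: the vertex is
\defi{reserved} for $s$ with probability $\rho$, lies in \defi{layer} $j$ of $s$ with
probability $p_v/m$ for each $j\in\{1,\dots,m\}$, and is idle otherwise. Write $R_s$ for
the set reserved for $s$; it is independent of the sets $\Gamma_i$. With high
probability, for every label $s$, the first layer has at most $2w/m$ vertices and
\eqref{eq:connect} holds for $(R_s,\Gamma_i)$, where $i$ is the color of $s$.

Say that $s$ \defi{accepts} $(u,v)$ if $u$ and $v$ lie in layers $j$ and $j+1$ of $s$,
respectively, for some $j$. This has probability $\theta p_up_v$, where
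$\theta=(m-1)/m^2$. The vertices of our hypergraph $\mathcal H$ are the edges of $G'$,
the pairs of labels of different colors, and the \defi{slots} $(s,v,\mathrm{in})$ and
$(s,v,\mathrm{out})$. Suppose that $uv\in E(G')$, that $s$ and $t$ have different colors,
that $s$ accepts $(u,v)$, and that $t$ accepts $(v,u)$. Then we include the hyperedge
\[
\bigl\{uv,\ \{s,t\},\ (s,u,\mathrm{out}),\ (s,v,\mathrm{in}),\
(t,v,\mathrm{out}),\ (t,u,\mathrm{in})\bigr\}
\]
according to an independent coin with success probability $p^4/(p_up_v)^2$. Two vertices
of $\mathcal H$ lie together in at most $2N$ hyperedges.

Let $\Delta_0=(1-\rho)N^2\theta^2p^4$, so that $w^{1.99}\le\Delta_0\le w^2$. An edge of
$G'$ has expected degree $\Delta_0$. A pair of labels has expected degree
$2e(G')\theta^2p^4\le\Delta_0$. Call $(s,u,\mathrm{out})$ \defi{open} if $u$ is in one of
the layers $1,\dots,m-1$ of $s$, and call $(s,u,\mathrm{in})$ open if $u$ is in one of the
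layers $2,\dots,m$. Other slots have degree zero. Given the state of $(s,u)$, an open slot
at $(s,u)$ has expected degree
\[
\sum_{v\in N_{G'}(u)}\frac{p_v}{m}\cdot(1-\rho)N\cdot\theta p_up_v\cdot
\frac{p^4}{(p_up_v)^2}=\frac{m}{m-1}\,\Delta_0 .
\]
Each of these degrees depends on $\bigoh(w)$ states that affect it by $\bigoh(w)$, and on
$\bigoh(w^2)$ further states and coins that affect it by at most one. By McDiarmid's
inequality, with high probability all are within $w^{1.6}$ of their means. Fix an outcome
with all the properties above, and put $\Delta=(1+2/m)\Delta_0$. Then $\mathcal H$ has
maximum degree at most $\Delta$, and the edges of $G'$ and the open slots have degree at
least $(1-3/m)\Delta$.

\emph{Step 3: the paths.}
Apply Theorem~\ref{thm:egj} to the following sets of hyperedges. For each vertex $u$, take
those containing an edge of $G'$ at $u$. For each label $s$ with at least $w^{0.9}$ open
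in-slots, take those containing an in-slot of $s$. Since $\Delta^{-1/5400}\le1/m$, we
obtain a matching that misses at most $4w/m$ edges of $G'$ at each vertex, and at most
$4w/m$ open in-slots of each label.

The matching gives two labels to each edge that it covers. The edges with label $s$ form
disjoint paths that increase through the layers of $s$. Each path starts in the first layer
or at a missed open in-slot, so there are at most $6w/m$ of them. Using \eqref{eq:connect},
join them one by one into a single path $P_s$ through $R_s$, with edges from $\Gamma_i$, where
$i$ is the color of $s$. This is possible because at most
$(6w/m)(2w/\kappa)\le\kappa/2$ reserved vertices are used in total.

If $e$ has labels $s$ and $t$, then no other edge has both labels, and $P_s$ and $P_t$ take
their connecting edges from different sets $\Gamma_i$. So these two paths isolate $e$. The
unlabeled edges of $G$ have maximum degree at most $3\rho w$. Lemma~\ref{lem:sparse} with
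$d=k$ isolates them by $\bigoh(w^{1-3\alpha/2}\log w)$ paths. Together with the $N$ paths
$P_s$, this gives at most $w+w^{1-\alpha}$ paths.
\end{proof}

Put $c=\alpha/6$. We can replace connectivity by minimum degree.

\begin{lemma}\label{lem:dense}
If $w$ is large, then the edges of every graph $G$ with $w$ vertices and minimum degree at
least $w^{1-c}$ can be isolated by at most $w+w^{1-c}$ paths.
\end{lemma}

\begin{proof}
Let $\delta=w^{1-c}$ and $k=\lceil w^{1-6c}\rceil$. Start with $S=\emptyset$. While some
component of $G-S$ has a vertex cut of size less than $k$, add this cut to $S$. Each step
increases the number of components, and there are at most $2w/\delta$ components as long as
$|S|\le\delta/2$. By induction, $|S|\le2wk/\delta\le\delta/2$ throughout. The final components
are $k$-connected and have at least $\delta/2$ vertices each.

Add to each component every vertex of $S$ with at least $k$ neighbors in it, together with the
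corresponding edges. The resulting graphs are $k$-connected, and their total order is at most
$w+2w|S|/\delta=w+\bigoh(w^{1-4c})$. Lemma~\ref{lem:connected} isolates their edges by
$w+\bigoh(w^{1-4c})$ paths. The other edges have maximum degree at most
$|S|+2wk/\delta=\bigoh(w^{1-5c})$. Lemma~\ref{lem:sparse} with $d=\delta$ isolates them by
$\bigoh(w^{1-2c}\log w)$ paths.
\end{proof}

\medskip
\noindent\textbf{Long paths and depth-first search.}
Paths much longer than the average degree isolate edges at negligible cost. When no such path
makes progress, the remaining edges essentially follow a shallow forest. We find this forest by
searching a random subgraph, as in~\cite{KLS,Riordan}.

\begin{lemma}\label{lem:forest}
Let $t$ be large, let $\ell\in[t,t^2]$ be an integer, and let $H$ have $h$ vertices and at most
$th$ edges. There are a family of $\bigoh((th/\ell)\log t)$ paths and a rooted spanning forest of
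$H$ with the following properties. Each vertex has fewer than $\ell$ ancestors, and all but at most
$t^{0.6}h$ of the edges not isolated by the family join a vertex to one of its ancestors.
\end{lemma}

\begin{proof}
We build the family greedily. Let $R$ be the current set of edges that are not isolated. If
$e\in R$ is covered by the family, let $C(e)\ne\emptyset$ be the set of other edges that lie in all
members containing $e$. Call a path with $\ell$ edges, all in $R$, \defi{useful} if it contains at
most half of $C(e)$ for each of its covered edges $e$. Add useful paths for as long as possible. An
edge is used at most $2+\log_2\ell$ times, so the family has the stated size.

Once no useful path remains, let $\Gamma$ contain each edge of $R$ independently with probability
$p=t^{-1/2}$. Call $e\in\Gamma$ \defi{bad} if it is covered and $\Gamma$ contains more than half of
$C(e)$. By Markov's inequality, the expected number of bad edges is at most $2p^2th=2h$. So there are
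at most $4h$ bad edges with probability at least $1/2$.

For a rooted spanning forest, call an edge of $R$ \defi{crossing} if neither end is an ancestor of the
other. If there are more than $t^{0.6}h$ crossing edges, then $\Gamma$ contains more than $4h$ of them,
except with probability $\exp(-t^{0.1}h/8)$. The number of rooted spanning forests of $H$ is at most
$\prod_v(d_H(v)+1)\le(2t+1)^h$. We may therefore fix $\Gamma$ with at most $4h$ bad edges such that
this implication holds for every forest.

The edges of $\Gamma$ that are not bad contain no path of length $\ell$, since such a path would be
useful. Take a depth-first search forest of the spanning subgraph that they form. Each vertex has fewer
than $\ell$ ancestors, and all crossing edges in $\Gamma$ are bad. Hence at most $t^{0.6}h$ edges of $R$
are crossing.
\end{proof}

Put $\beta=c/20$ and $\sigma=\beta/2$. Our tools combine into a statement that needs only a bound on the
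average degree.

\begin{lemma}\label{lem:scale}
Let $t$ be large, and let $H$ have $h$ vertices and at most $th$ edges. Then $(1+t^{-\sigma})h$ paths
suffice to isolate all edges of $H$ outside a subgraph of maximum degree at most~$t^{1-\sigma}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forest} with $\ell=\lceil t^{1+\beta}\rceil$, at a cost of
$\bigoh(ht^{-\beta}\log t)$ paths. Let $R$ be the set of edges not yet isolated, and let $R_1\subseteq R$
consist of the at most $t^{0.6}h$ crossing edges. List the vertices of the forest in preorder, and cut the
list into intervals $W_1,W_2,\dots$ of size $r=\lceil t^{1+5\beta}\rceil$, the last one possibly shorter.
Let $A_i$ be the set of ancestors of the first vertex of $W_i$. Every ancestor of a vertex of $W_i$ lies in
$W_i\cup A_i$. Since $A_1=\emptyset$, we have $\sum_i|A_i|\le\ell h/r=\bigoh(ht^{-4\beta})$.

Let $G_i$ be the graph on $W_i\cup A_i$ formed by the edges of $R\setminus R_1$ whose descendant end is in
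$W_i$. Set $d=t^{1-10\beta}$, and let $C_i$ be the largest subgraph of $G_i$ with minimum degree at least
$d$, possibly empty. It is obtained by repeatedly deleting vertices of degree less than $d$. So the set $R_2$
of edges of $R$ that lie in no $C_i$ has size $\bigoh(hd)$.

Let $X$ consist of $\bigcup_iA_i$ and all vertices incident with at least $t^{1-6\beta}$ edges of $R_2$. Then
$|X|=\bigoh(ht^{-4\beta})$, and there are $\bigoh(ht^{-4\beta})$ pairs $(x,i)$ with $x\in X\cap V(G_i)$. Every
vertex outside $X$ belongs to exactly one $G_i$. Let $Y_1$ be the set of vertices outside $X$ that belong to
some $C_i$, and let $Y_0=V(H)\setminus(X\cup Y_1)$.

An edge of $R_2\setminus R_1$ between $X$ and $Y_1$ joins $C_i$ to a vertex $x\in V(G_i)\setminus V(C_i)$, for
some $i$. By the maximality of $C_i$, each pair $(x,i)$ accounts for fewer than $d$ such edges. So $R_2$ has
$\bigoh(ht^{1-14\beta})$ edges between $X$ and $Y_1$. Put $\Delta=t^{1-12\beta}$, and let $Y_2\subseteq Y_1$ be
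the set of vertices incident with at least $\Delta$ of them. Then $|Y_2|=\bigoh(ht^{-2\beta})$. Let $B$ be the
set of edges of $R_2$ between $X$ and $Y_1\setminus Y_2$. We treat $R$ in four parts.

\emph{Edges inside $X\cup Y_2$.}
Theorem~\ref{thm:19} isolates these by $\bigoh(ht^{-2\beta})$ paths.

\emph{Dense pieces.}
Whenever $x\in X$ has at least $\Delta$ edges of $B$ to $V(C_i)\cap Y_1$, add $x$ and these edges to $C_i$. Call
the resulting graph $C_i'$. There are $\bigoh(ht^{-2\beta})$ such additions in all. There are at most $r$ for each
$i$, because each vertex of $Y_1$ meets fewer than $\Delta$ edges of $B$. Thus a nonempty $C_i'$ has at most $3r$
vertices and minimum degree at least $\Delta\ge(3r)^{1-c}$. The graphs $C_i'$ have total order at most
$|Y_1|+\bigoh(ht^{-2\beta})$. By Lemma~\ref{lem:dense}, their edges can be isolated by
$|Y_1|+\bigoh(ht^{-2\beta})$ paths.

\emph{The rest of $B$.}
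Group these edges into stars with four edges and centers in $X$. At most $3|X|$ edges are left, and we use one path
for each. Take the junctions $(w,N_{C_i}(w)\cap Y_1)$ for all $i$ and all $w\in V(C_i)$; there are at most $2h$ of
them. Condition (i) of Lemma~\ref{lem:sparse} holds since $\delta(C_i)\ge d$. Condition (ii) holds since each
$x\in X$ has fewer than $\Delta$ remaining edges to each $V(C_i)\cap Y_1$, and each port meets fewer than $\Delta$
edges of $B$. So the stars can be isolated by $\bigoh(ht^{-\beta}\log t)$ paths.

\emph{Edges between $X$ and $Y_0$.}
Consider the vertices of $X$ with at least $t^{1-5\beta}$ edges of $R_2$ to $Y_0$. As the vertices of $Y_0$ meet
fewer than $t^{1-6\beta}$ edges of $R_2$, Lemma~\ref{lem:hubs} isolates these edges by at most
$(1+16t^{-\beta})|Y_0|$ paths.

Every untreated edge belongs to $R_2$, and either avoids $X$ or joins $Y_0$ to a vertex of $X$ with fewer than
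$t^{1-5\beta}$ such edges. So the untreated edges have maximum degree at most $t^{1-5\beta}\le t^{1-\sigma}$. We used
at most $h+\bigoh(ht^{-\beta}\log t)\le(1+t^{-\sigma})h$ paths.
\end{proof}

\medskip
\noindent\textbf{Vertices of large degree.}
We now group the vertices by degree, so that few of them are paid for twice.

\begin{lemma}\label{lem:high}
For every $\eps>0$ there is $t_*$ such that the following holds for all $t\ge t_*$. If $G$ has $n$ vertices and $W$ is
its set of vertices of degree at least $t$, then the edges inside $W$ can be isolated by at most $|W|+\eps n$ paths
of~$G$.
\end{lemma}

\begin{proof}
Let $q=\lceil2/\eps\rceil$, and choose $b>1$ with $b^{-q}\ge1-\sigma/2$. For $i\ge0$, put $t_i=t^{b^i}$, and let $V_i$ be
the set of vertices with degree in $[t_i,t_{i+1})$. Put $V_i=\emptyset$ for $i<0$. There is a set $I$, consisting of the
positive integers in one residue class modulo $q$, with $\sum_{i\in I}|V_i|\le n/q$. The sets
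$V_{i-q}\cup\dots\cup V_{i-1}$ with $i\in I$ partition $W$.

Fix $i\in I$, and write $Y=V_{i-q}\cup\dots\cup V_{i-1}$ and $\tau=t_i$. The degrees in $Y$ lie in
$[\tau^{1-\sigma/2},\tau)$. Let $U$ be the set of vertices of degree at least $\tau^b$. We isolate all edges from $Y$ to
$Y\cup V_i\cup U$. Over all $i\in I$, this accounts for every edge inside $W$.

Let $X$ be the set of vertices of $U$ with at least $\tau^{(1+b)/2}$ neighbors in $Y$. Then
$|X|\le n\tau^{-(b-1)/2}$. At each $y\in Y$, group the edges from $y$ to $U\setminus X$ into stars with four edges, leaving
at most three \defi{spare} edges. The stars have maximum degree at most $\tau^{(1+b)/2}$ and their ports lie in $U$. So
Lemma~\ref{lem:sparse} isolates them by $\bigoh(n\tau^{-(b-1)/4}\log\tau^b)$ paths. Let $X'$ be the set of vertices of $U$
incident with at least $\sqrt\tau$ spare edges, so that $|X'|\le3n/\sqrt\tau$.

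Apply Lemma~\ref{lem:scale}, with $\tau$ in place of $t$, to the graph on $Y\cup V_i\cup X\cup X'$ formed by the edges that
meet $Y$. The edges that it leaves, together with the spare edges that avoid $X'$, have maximum degree at most
$2\tau^{1-\sigma}$. Their ends have degree at least $\tau^{1-\sigma/2}$ in $G$. So Lemma~\ref{lem:sparse} isolates them by
$\bigoh(n\tau^{-\sigma/4}\log\tau)$ paths.

For $t$ sufficiently large in terms of $\eps$, we have used at most $|Y|+|V_i|+nt_i^{-\gamma}$ paths, where $\gamma>0$ depends
only on $\eps$. The total over $i\in I$ is at most $|W|+n/q+n\sum_{i\ge1}t_i^{-\gamma}$. The last sum tends to zero as $t$
grows, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eps/3$ and $q=\lceil1/\eta\rceil$. Let $T_0$ be a positive integer that is at least the value $t_*$ given by
Lemma~\ref{lem:high} for $\eta$. For $0\le i<q$, let $T_{i+1}$ be the value given by Lemma~\ref{lem:low} for $\eta$ and $T_i$.
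Put $D=T_q$.

Let $G$ be a graph on $n$ vertices. For some $i<q$, at most $\eta n$ vertices have degree in $[T_i,T_{i+1})$. Let $Y$ be the set
of vertices of degree less than $T_i$. The $T_{i+1}$-kernel is contained in the $D$-kernel. So Lemma~\ref{lem:low} isolates the
edges that meet $Y$ and lie outside the $D$-kernel by at most $|Y|+2\eta n$ paths. Lemma~\ref{lem:high} isolates the edges that
avoid $Y$ by at most $n-|Y|+\eta n$ paths. Finally, Theorem~\ref{thm:19} isolates the edges of the $D$-kernel by at most $19k$
paths. These families together are strongly separating and have at most $(1+\eps)n+19k$ members.
\end{proof}

\subsection*{Discussion and further work}

Theorem~\ref{thm:main} gives nothing new for a graph that equals its own kernel, and our value of $D$ is far too large for such
graphs to be examined directly. In particular, the theorem does not lower the coefficient that holds for all graphs. It does show
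where that coefficient is decided: up to an additive $(1+\eps)n$, it suffices to separate a subgraph of bounded maximum degree in
which every edge lies on a short cycle.

It would be very interesting to remove the term in $k$ for large connected graphs. This is at least as hard as
Problem~\ref{prob:2n}. Indeed, join a new vertex to all vertices of $m$ disjoint copies of a graph $H$. Deleting the new vertex splits
each path into at most two paths, and the pieces of a strongly-separating path system strongly separate each copy. A bound of
$(1+o(1))n$ for connected graphs would therefore give, as $m$ grows, a system of size at most $2|V(H)|$ for $H$.

\end{document}
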